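\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{constr}[prop]{Construction}
\newtheorem{recoll}[prop]{Recollections}
\newtheorem{conv}[prop]{Conventions}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\MC}{\mathrm{MC}_{\bullet}}
\newcommand{\tint}{{\textstyle\int}}

\title[Fundamental chains and intrinsic formality]
{Fundamental chains and the intrinsic formality of $E_n$-operads}
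\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fresse and Willwacher proved that, for $n\geq 3$, a Hopf cooperad with the
cohomology of the little $n$-discs operad is formal, provided that it has a
suitable involution when $4\mid n$. We give a short proof of this theorem.
On a free resolution of the cooperad, we construct linear forms which behave
like integration over compactified configuration spaces, and we use operadic
twisting as a substitute for fibre integration. Kontsevich's zigzag through
graphs then exists over any field of characteristic zero. The deformation
complex of the cooperad plays no role.
\end{abstract}

\maketitle

\section*{Introduction}

Formality theorems for the little $n$-discs operad $D_n$ were proved by
Tamarkin \cite{Ta} for $n=2$, by means of associators, and by Kontsevich
\cite{Ko} over the reals, by means of configuration space integrals
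(see \cite{LV} for the details). Later proofs by Petersen \cite{Pe} and by
Boavida de Brito and Horel \cite{BH} rely on an action of the
Grothendieck--Teichm\"uller group. All these arguments use special features of
$D_n$. Fresse and Willwacher \cite{FW} discovered that, for $n\geq 3$,
formality is \emph{intrinsic}: it follows from the cohomology alone, together
with a reflection symmetry when $4\mid n$.

Their proof applies Bousfield's obstruction theory to a bicosimplicial mapping
space. The obstruction groups are reduced to graph homology through Harrison
and cobar complexes, Koszul duality, the operad of graphs, a computation of
operadic deformation complexes from \cite{Wi}, and hairy graph complexes.
This computation is refined in \cite{FTW}. To our knowledge, no other proof of
intrinsic formality has been given. The purpose of this paper is to prove the
theorem without any of these reductions, by writing the quasi-isomorphisms
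down.

\subsection*{Background}
We use the terminology of \cite{Fr,FW}. A $\Lambda$-operad in simplicial sets
amounts to an operad with a single operation of arity zero. The algebraic
counterpart is a Hopf $\Lambda$-cooperad: a cooperad in non-negatively graded
commutative dg-algebras which is the ground field in arities zero and one.
The cohomology of $D_n$ is the $n$-Poisson cooperad $\Pois_n^c$. A hyperplane
reflection acts on it by changing the sign of the generator of degree $n-1$ in
arity two. We say that an involution of an operad or cooperad with this
cohomology is a \emph{reflection} if it acts in the same way.

\subsection*{The topological statement}
Let $\MC(\mathfrak p_n)$ be the nerve of the operad of graded Drinfeld--Kohno
Lie algebras. This is the Sullivan realization of a cofibrant resolution of
$\Pois_n^c$.

\begin{thmA}[Fresse--Willwacher]
Let $n\geq 3$. Let $P$ be a $\Lambda$-operad in $\QQ$-good simplicial sets,
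with $P(1)=*$, and let $H^*(P,\QQ)\cong\Pois_n^c$ be an isomorphism of Hopf
$\Lambda$-cooperads. If $4\mid n$, assume that $P$ has a reflection. Then
there are morphisms of $\Lambda$-operads
\[
P\xleftarrow{\ \sim\ }Q\longrightarrow\MC(\mathfrak p_n),
\]
where $Q$ is a cofibrant resolution of $P$ and the second morphism is a
rational equivalence which realizes the given isomorphism.
\end{thmA}

The Fulton--MacPherson model of $D_n$ satisfies these assumptions, so $D_n$ is
rationally formal for $n\geq 3$.

\subsection*{The algebraic statement}
Theorem~A follows from the next result by the rational homotopy theory of
operads.

\begin{thmAp}[Fresse--Willwacher]
Let $n\geq 3$. Let $K$ be a Hopf $\Lambda$-cooperad over a field of
characteristic zero, and let $H^*(K)\cong\Pois_n^c$ be an isomorphism of Hopf
$\Lambda$-cooperads. If $4\mid n$, assume that $K$ has a reflection. Then this
isomorphism is realized by quasi-isomorphisms of Hopf $\Lambda$-cooperads
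\[
K\xleftarrow{\ \sim\ }\cdot\xrightarrow{\ \sim\ }\cdot
\xleftarrow{\ \sim\ }\Pois_n^c.
\]
Whenever $K$ has a reflection, this zigzag can be chosen equivariant.
\end{thmAp}

We also recover the homotopy uniqueness of this equivalence
(Proposition~\ref{unique}). The formality of the morphisms $D_m\to D_n$ is a
separate result of \cite{FW}, which we do not treat.

\subsection*{The method and its sources}
Kontsevich's proof uses two kinds of integrals: over the compactified
configuration spaces, and along the fibres of the maps which forget points.
Neither is available for an abstract $K$. The second kind can be left
unevaluated. One adjoins symbols $\int_I x$ and takes Stokes' formula as their
differential, which is what operadic twisting does. This requires a
Maurer--Cartan element $c$, in the role of the first kind of integral.

The twisted cooperad is still a \emph{Hopf} cooperad if $c$ vanishes on
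products of forms supported on two proper subsets with at most one common
point. In geometry, this vanishing holds for dimension reasons. Our main
observation is that it can be arranged on a free resolution $R$ of any $K$,
by a Mayer--Vietoris argument. A count of vertices then allows us to make $c$
vanish on all graphs but the edge. Since twisting is functorial, we obtain
\[
K\longleftarrow R\longrightarrow\Tb R\longleftarrow\Tb\Gra
\longrightarrow\Pois_n^c,
\]
where $\Gra$ is the cooperad of graphs and $\Tb$ is a reduced twisting
construction. One explicit homotopy controls the cohomology of both twisted
terms.

The outline of this zigzag is Kontsevich's. Operadic twisting and the action
of the convolution Lie algebra on it are due to Willwacher \cite{Wi} and to
Dolgushev and Willwacher \cite{DW}, who also show that twisting preserves the
homology of the Gerstenhaber operad. The product on a twisted cooperad appears
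in work of Idrissi \cite{Id}. Graph complexes without cut vertices were
studied by Conant, Gerlits and Vogtmann \cite{CGV}. The elimination of
bivalent vertices in Lemma~\ref{graphs} is classical
\cite[Proposition~3.4]{Wi}, and the use of a reflection against the remaining
polygon is taken from \cite{FW}. The homotopy of Lemma~\ref{cauchy} is a
closed form of an induction of Lambrechts and Voli\'c \cite{LV}. For modules
over the little discs, Willwacher \cite{Wi2} has a different algebraic
replacement of configuration space integrals, by obstruction theory.

None of these results is assumed here. Besides elementary homological
algebra, the proof of Theorem~A$'$ uses only the Arnold--Cohen description of
$\Pois_n^c$ and the usual homotopy theory of commutative dg-algebras.

\subsection*{Plan}
We fix conventions in \S\ref{background}, define the twisting construction in
\S\ref{twisting}, construct $c$ in \S\ref{chains}, and compute the cohomology
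of the twisted cooperads in \S\ref{cohomology}. We prove the theorems in
\S\ref{proofs}. An appendix contains two general lemmas, on resolutions and
on gradings.

\setcounter{section}{-1}
\section{Background and conventions}\label{background}

We fix $n\geq 3$ and a field $\kk$ of characteristic zero. Complexes are
cohomologically graded over $\ZZ$, and \emph{algebra} means unital commutative
dg-algebra. We write $\Sym$ for the graded symmetric algebra, $+$ for the
disjoint union of sets, and $\Pois$ for $\Pois_n^c$.

\begin{recoll}[Hopf cooperads]\label{hopf}
A Hopf cooperad $K$ consists of algebras $K(A)$, indexed by finite sets, with
a counit and coassociative algebra morphisms
\[
\Delta_B:K(A)\to K(A/B)\otimes K(B),\qquad B\subset A,\quad
A/B=(A\setminus B)+\{*\}.
\]
The empty set is allowed for $A$ and $B$. We call the two tensor factors
\emph{outer} and \emph{inner}. We say that $K$ is \emph{reduced} if
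$K(A)=\kk$ for $|A|\leq 1$. Hopf $\Lambda$-cooperads are the non-negatively
graded reduced Hopf cooperads.

If $K$ is reduced, then $\Delta_\varnothing$ defines corestriction operators
$K(A')\to K(A)$ for $A'\subset A$. We omit them from the notation and say that
an element $x$ of the image is \emph{supported on} $A'$. For such an element,
$\Delta_Bx$ is the image of $\Delta_{A'\cap B}x$. In particular,
\begin{equation}\label{support}
\Delta_Bx=x\otimes 1\ \text{ if }|A'\cap B|\leq 1,\qquad
\Delta_Bx=1\otimes x\ \text{ if }A'\subset B.
\end{equation}
\end{recoll}

\begin{recoll}[Graphs and the Poisson cooperad]
Let $\Gra(A)$ be the free algebra on cocycles
$\omega_{ab}=(-1)^n\omega_{ba}$ of degree $n-1$, for $a\neq b$ in $A$. The rule
\eqref{support} makes $\Gra$ a reduced Hopf cooperad. We view monomials as
graphs on $A$, possibly with multiple edges. The cooperad $\Pois$ is the
quotient of $\Gra$ by the relations $\omega_{ab}^2=0$ and
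$\omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}=0$.
We use the following classical facts (see \cite{Co} and \cite[\S I.4.2]{Fr}).
\begin{itemize}
\item[(P1)] The $\Pois(A)$-module $\Pois(A+a)$ is free on $1$ and the
$\omega_{ba}$, $b\in A$. Hence, if we order $A$, the forests in which each
vertex is joined to at most one earlier vertex form a basis of $\Pois(A)$.
We call them the \emph{basic forests}.
\item[(P2)] For $A\neq\varnothing$, the top degree of $\Pois(A)$ is
$(n-1)(|A|-1)$. The top part is spanned by trees and is dual to the suspended
Lie operad. The whole of $\Pois(A)$ is the direct sum, over the partitions of
$A$, of the tensor products of the top parts of the blocks.
\end{itemize}
\end{recoll}

\begin{recoll}[Cell extensions]
An inclusion of algebras $U\subset U\otimes\Sym(Z)$ is a \emph{cell extension}
if $Z$ has a well-ordered homogeneous basis such that the differential of each
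basis element lies in the subalgebra generated by $U$ and the earlier ones.
For $U=\kk$, we speak of a \emph{cell algebra}. Cell extensions are
cofibrations in the model category of algebras \cite{Hi}. They are semifree
$U$-modules, so base change along them preserves quasi-isomorphisms.
\end{recoll}

\begin{defn}[Cellular cooperads]\label{cellular}
A reduced Hopf cooperad $R\supset\Gra$ is \emph{cellular} if, as graded
algebras and compatibly with bijections and corestrictions,
\[
R(A)=\Sym\Bigl(\bigoplus_{B\subset A,\ |B|\geq 2}\ \bigoplus_{j\geq 0}
V_j(B)\Bigr),
\]
where the $V_j$ are symmetric collections, $V_0$ consists of the generators of
$\Gra$, and $dV_j(B)$ lies in the subalgebra of $R(B)$ generated by the $V_i$
with $i<j$. A \emph{monomial} is a product of elements of the spaces $V_j(B)$.
\end{defn}

\begin{conv}[The resolution and the equivariant case]\label{setup}
Let $K$ be a Hopf $\Lambda$-cooperad with $H^*(K)=\Pois$. By averaging, we
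choose a cocycle $\omega\in K(2)$ which represents $\omega_{12}$ and has the
same symmetry. This \emph{propagator} defines a morphism $\Gra\to K$. By
Lemma~\ref{resolution}, the morphism factors through a quasi-isomorphism
$R\to K$ with $R$ cellular. We keep this meaning of $R$ throughout.

By \emph{the equivariant case} we mean that $K$ has a reflection $J$. We then
choose $\omega$ with $J\omega=-\omega$, and $J$ lifts to $R$ by naturality.
We let $J$ act on $\RR^n$ by a hyperplane reflection, and hence on the
orientation lines below. All choices are then made among $J$-invariant
elements. This is harmless because taking invariants is exact.
\end{conv}

\section{The twisting of Hopf cooperads}\label{twisting}

In this section, $K$ is any reduced Hopf cooperad. We single out the
Maurer--Cartan elements by which $K$ can be twisted without losing its
products.

\begin{conv}[Orientations]
For a real vector space $W$, let $\ori(W)$ be its orientation line over $\kk$,
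placed in degree $-\dim W$. An exact sequence $0\to W'\to W\to W''\to 0$
identifies $\ori(W)$ with $\ori(W')\otimes\ori(W'')$. These identifications
are associative, and the two which arise from a direct sum differ by the
Koszul symmetry. They and the Koszul rule determine all our signs.

We write $\int_I=\int_{i_1}\cdots\int_{i_k}$ for a standard generator of
$\ori((\RR^n)^I)$. Each $\int_i$ is thus a formal symbol of degree $-n$. For
$S\neq\varnothing$, let $W_S=(\RR^n)^S/\RR^n$. Placing a point $s\in S$ at the
origin identifies $W_S$ with $(\RR^n)^{S\setminus s}$. The exact sequences
$0\to W_{S/B}\to W_S\to W_B\to 0$ make
$\widetilde K(S)=\ori(W_S)\otimes K(S)$ a cooperad without arity zero.
\end{conv}

\begin{defn}[Decomposable elements]\label{decomposable}
For $|S|\geq 2$, let $D(S)\subset K(S)$ be the span of the products $x_1x_2$,
with $x_i$ supported on $S_i$, where
\[
S=S_1\cup S_2,\qquad |S_1\cap S_2|\leq 1,\qquad S_1,S_2\neq S.
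\]
We call the elements of this subcomplex \emph{decomposable}. They include all
elements supported on a proper subset. Let $\g_r(K)$ be the complex of
$\Sigma_r$-invariant linear forms on $\widetilde K(r)$ which vanish on the
decomposable elements, and let $\g(K)=\prod_{r\geq 2}\g_r(K)$.
\end{defn}

The invariant forms, with no vanishing condition, make up a convolution dg Lie
algebra \cite[\S 6.4]{LoV}. Its differential and bracket are
\[
\partial f=-(-1)^{|f|}fd,\qquad
[f,g]=f\star g-(-1)^{|f||g|}g\star f,
\]
where $f\star g=\sum_B(f\otimes g)\Delta_B$, the sum running over the subsets
$B\subset S$ with $2\leq|B|<|S|$.

\begin{lemm}
The complex $\g(K)$ is a dg Lie subalgebra.
\end{lemm}

\begin{proof}
Let $f,g\in\g(K)$ and let $x=x_1x_2$ be as in Definition~\ref{decomposable}.
If $B$ lies in neither $S_1$ nor $S_2$, the inner factor of $\Delta_Bx$ is
decomposable. If $B\subset S_1$, the outer factor is a product of elements
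supported on the images of $S_1$ and $S_2$ in $S/B$. It is decomposable unless
$B=S_1$ and $S_1\cap S_2$ is a point. The same holds with $S_2$ in place of
$S_1$.

So we may assume that $S_1\cap S_2$ is a point, and only $B=S_1,S_2$
contribute to $(f\star g)(x)$. Now $W_S=W_{S_1}\oplus W_{S_2}$. If we absorb
orientations into $x_1$ and $x_2$, then \eqref{support} gives
\[
\Delta_{S_2}x+\Delta_{S_1}x
=x_1\otimes x_2+(-1)^{|x_1||x_2|}x_2\otimes x_1.
\]
This tensor is symmetric, so $[f,g](x)=0$.
\end{proof}

Since $[\g_r,\g_s]\subset\g_{r+s-1}$, the Lie algebra $\g(K)$ is pronilpotent.
An element $y$ of degree zero therefore acts on the Maurer--Cartan elements
by a gauge transformation $e^y\cdot c=c-\partial y+[y,c]+\cdots$.

\begin{constr}[Formal integrals]
Let
\[
TK(A)=\bigoplus_{k\geq 0}
\bigl(\ori((\RR^n)^k)\otimes K(A+\{1,\dots,k\})\bigr)_{\Sigma_k}.
\]
We write its elements as $\int_Ix$, with $x\in K(A+I)$. We call the points of
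$A$ \emph{external} vertices and those of $I$ \emph{internal} vertices. The
part with $I=\varnothing$ is $K$. The formulas
\[
\tint_Ix\cdot\tint_{I'}y=(-1)^{n|I'||x|}\tint_I\tint_{I'}xy,\qquad
\Delta_B\tint_Ix=\sum_{I'\subset I}\Delta_{B+I'}\tint_Ix
\]
make $TK$ a Hopf cooperad, which is not reduced. In the second formula, the
internal vertices of the inner factor are those of $I'$, and we use
$(\RR^n)^I=(\RR^n)^{I\setminus I'}\oplus(\RR^n)^{I'}$. The corestrictions of
$K$ give algebra morphisms $TK(A')\to TK(A)$ for $A'\subset A$.

For $f\in\g(K)$, we define an operator $\rho(f)=\rho'(f)-\rho''(f)$ on
$TK(A)$ by
\[
\rho'(f)=\sum_C(\id\otimes f)\Delta_C,\qquad
\rho''(f)=\sum_L(f\otimes\id)\Delta_{(A+I)\setminus L}.
\]
The first sum runs over the sets $C\subset A+I$ with $|C|\geq 2$ and
$|C\cap A|\leq 1$. Its terms \emph{collapse} $C$ to one vertex, which is
external if $C$ meets $A$. The orientation is split by the surjection
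$(\RR^n)^I\to W_C$, the external vertices being placed at the origin. The
second sum runs over the non-empty sets $L\subset I$. Its terms \emph{send $L$
to infinity}, and the orientation is split by
$(\RR^n)^I=W_{L+*}\oplus(\RR^n)^{I\setminus L}$. The operator $\rho(f)$
vanishes on $K$ and strictly lowers the number of internal vertices.
\end{constr}

\begin{prop}\label{action}
The map $\rho$ is an action of the dg Lie algebra $\g(K)$ on $TK$. Each
$\rho(f)$ is a coderivation of the cocompositions, a derivation of the
products, and commutes with the corestrictions. For $|A|\leq 1$, it preserves
the span $T^+K(A)$ of the $\int_Ix$ with $I\neq\varnothing$.
\end{prop}

\begin{proof}
\emph{The action.} Clearly $[d,\rho(f)]=\rho(\partial f)$. On a set $L+*$,
write $f\star g=f\star'g+f\star''g$, according to whether the inner subset
avoids or contains $*$. Coassociativity gives
\begin{gather*}
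[\rho'(f),\rho'(g)]=\rho'([f,g]),\qquad
[\rho''(f),\rho'(g)]=\rho''(f\star'g),\\
\rho''(g)\rho''(f)=(-1)^{|f||g|}\rho''(f\star''g).
\end{gather*}
Indeed, in the two commutators, the terms which do not feed a collapsed vertex
into the second operation cancel. These three identities give
$[\rho(f),\rho(g)]=\rho([f,g])$.

\emph{Cocompositions.} Expand $(\rho(f)\otimes\id+\id\otimes\rho(f))\Delta_B$.
The terms which collapse a set $L+*$ of the outer factor, where $*$ is the
image of $B$, cancel the terms which send $L$ to infinity in the inner factor.
The other terms collapse a set of the inner factor, collapse a set of the
outer factor which avoids $*$, or send a set of the outer factor to infinity.
By coassociativity, these are the terms of $\Delta_B\rho(f)$.

\emph{Products.} Consider $\int_Ix\cdot\int_{I'}y$. If $C$ meets both $I$ and
$I'$, then the inner factor of $\Delta_C(xy)$ is decomposable, because
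$|C\cap A|\leq 1$. If $L$ meets both, then the outer factor is decomposable.
So $f$ kills these terms. If $C$ or $L$ avoids $I'$, then \eqref{support}
shows that $y$ passes unchanged into the factor on which $f$ is not evaluated.
These terms give $\rho(f)(\int_Ix)\cdot\int_{I'}y$. The terms which avoid $I$
give the other half of the Leibniz rule.

\emph{Corestrictions.} If $x$ is supported on $A'+I$ and $C$ meets
$A\setminus A'$, then the inner factor is supported on a proper subset of $C$,
so $f$ kills it. The other terms are those computed in $TK(A')$.

\emph{Low arities.} We look at the terms which leave no internal vertex. For
$|A|=1$, they are given by $C=A+I$ and $L=I$, and they cancel. For
$A=\varnothing$, the only one is $L=I$. It evaluates $f$ on an element of
$K(I+*)$ supported on $I$, so it vanishes.
\end{proof}

\begin{constr}[The reduced twisted cooperad]\label{reduced}
For a Maurer--Cartan element $c\in\g(K)$, let $T^cK$ be the Hopf cooperad $TK$
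with the differential $d+\rho(c)$. Let $\Tb^cK(A)$ be the quotient of
$T^cK(A)$ by the ideal generated by the images of the $T^+K(A')$, for
$A'\subset A$ with $|A'|\leq 1$. This is a dg-ideal by
Proposition~\ref{action}.

The cocompositions descend. Indeed, let $\xi=\int_Ix$ be one of these
generators. In the terms of $\Delta_B\xi$ with $I'\neq\varnothing$, the inner
factor lies in the ideal. The term with $I'=\varnothing$ is $\xi\otimes 1$
by \eqref{support}. Hence $\Tb^cK$ is a reduced Hopf cooperad, and we have a
morphism $K\to\Tb^cK$.

A morphism $u:K\to K'$ induces $u^*:\g(K')\to\g(K)$ and a morphism
$\Tb^{u^*c}K\to\Tb^cK'$ for each Maurer--Cartan element $c$ of $\g(K')$. A
gauge transformation induces an isomorphism
$e^{\rho(y)}:\Tb^cK\to\Tb^{e^y\cdot c}K$, which is the identity on $K$.
\end{constr}

\begin{constr}[The case of graphs]\label{edge}
A graph is indecomposable exactly when it is \emph{$2$-connected}, that is,
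connected and without a cut vertex. Let $\e$ be the form of arity two and
degree one, on $\Gra$ or on $\Pois$, such that $\e(\int_2\omega_{12})=1$. It
satisfies $[\e,\e]=0$, because no graph with three vertices and two edges is
$2$-connected. The differential $\delta=\rho(\e)$ of $T^\e\Gra$ and
$T^\e\Pois$ has two kinds of terms. It contracts a non-multiple edge with an
internal end $i$, or it deletes a univalent internal vertex $i$:
\begin{equation}\label{rules}
\tint_i\omega_{vi}\cdot y\longmapsto y|_{i=v},\qquad\qquad
\tint_i\omega_{vi}\cdot y\longmapsto -y.
\end{equation}
Here $y$ contains the other edges and the other integration symbols. In the
first rule, $y$ has no edge between $v$ and $i$. In the second, it has no edge
at $i$.
\end{constr}

\section{The construction of fundamental chains}\label{chains}

We now return to the cellular resolution $R$ of \S\ref{setup}. A
\emph{fundamental chain} is a Maurer--Cartan element of $\g(R)$ whose
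restriction to $\Gra$ is $\e$. Its existence rests on two vanishing lemmas.

\begin{lemm}\label{vanishing}
We have $H^p(\g_r(R))=0$ for $r\geq 3$ and $p\leq 2$.
\end{lemm}

\begin{proof}
Let $|S|=r$ and $N=(n-1)(r-1)$. Call a simple graph $\Gamma$ on $S$ a
\emph{block graph} if the vertices of each of its cycles form a clique. Block
graphs are closed under intersection. Let $R_\Gamma\subset R(S)$ be the
dg-subalgebra generated by the $V_j(B)$, where $B$ runs over the cliques of
$\Gamma$. These subalgebras are spanned by monomials. Hence
$R_\Gamma\cap R_{\Gamma'}=R_{\Gamma\cap\Gamma'}$, and their intersections
distribute over their sums.

The maximal $2$-connected subgraphs of a block graph are cliques
$B_1,\dots,B_m$, and each edge lies in exactly one of them. Therefore
\[
R_\Gamma=R(B_1)\otimes\dots\otimes R(B_m).
\]
Spanning trees of the $B_j$ together form a forest, so
$\sum_j(|B_j|-1)\leq r-1$. By (P2), $H^q(R_\Gamma)=0$ for $q>N$. The same
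bound holds for every finite sum of subalgebras $R_\Gamma$ attached to block
graphs. This follows by induction on the number of summands, from the
Mayer--Vietoris sequence
\[
H^q(X)\oplus H^q(Y)\to H^q(X+Y)\to H^{q+1}(X\cap Y),
\]
where $Y$ is the last summand and $X$ is the sum of the others.

The subcomplex $D(S)$ is such a sum, the graphs being the unions of the
cliques $S_1$ and $S_2$. So $H^q(D(S))=0$ for $q>N$. Moreover, $H^N(R(S))$ is
spanned by trees, which are decomposable since $r\geq 3$. The long exact
sequence gives $H^q(R(S)/D(S))=0$ for $q\geq N$. A form of degree $p$ is
evaluated in degree $q=n(r-1)-p$, and $q\geq N$ when $p\leq 2\leq r-1$.
\end{proof}

The next lemma is the only place where the proof of Theorem~A$'$ uses the
hypotheses on $n$.

\begin{lemm}\label{graphs}
Let $r\geq 3$, and let $z\in\g_r(\Gra)$ have degree $p\in\{0,1\}$ and satisfy
$[\e,z]=0$. Assume that $n\not\equiv p-1\pmod 4$, or that $z$ is
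$J$-invariant. Then $z=[\e,y]$ for some $y\in\g_{r-1}(\Gra)$.
\end{lemm}

\begin{proof}
A $2$-connected graph with at least three vertices has no univalent vertex, so
$\e\star f$ vanishes on it. Hence, up to sign, $[\e,-]$ is dual to the sum of
the edge contractions on the span of the oriented $2$-connected graphs. This
differential preserves the loop order $g$. A graph with $r$ vertices has
$r-1+g$ edges, so $z$ can be non-zero on it only if
\[
r=(n-1)g+p+1.
\]
If this equation has no integer solution, then $z=0$. Otherwise $g\geq 1$.

Suppose that $g=1$. The only graph is then the polygon with $r=n+p$ vertices.
A permutation of the vertices acts by the $n$th power of its sign, a
permutation of the edges by the $(n-1)$st power of its sign, and the reversal
of an edge by $(-1)^n$. So the rotation acts on the polygon by $-1$ when $r$ is
even, and a flip acts by $(-1)^{s+n}$ when $r=2s+1$. The polygon is thus zero
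unless $r\equiv 2n+1$, that is, $n\equiv p-1\pmod 4$. Furthermore, $J$ acts on
a graph by $(-1)^{(r-1+g)+(r-1)}=(-1)^g$, so an invariant form vanishes on the
polygon. Under either assumption, $z=0$.

Suppose that $g\geq 2$. The $2$-connected graphs of loop order $g$ are the
subdivisions of those whose vertices are at least trivalent, which we call
\emph{cores}. Filter by the number of vertices of the core. The associated
graded differential contracts the edges which have a bivalent end. For a given
core, we get the coinvariants, under the automorphism group of the core, of a
tensor product with one factor for each edge. This factor has as a basis the
paths $[\ell]$ with $\ell\geq 1$ edges.

We have $\omega_{ui}\omega_{iv}=-\omega_{vi}\omega_{ui}$. By \eqref{rules},
the two contractions of $\int_i\omega_{ui}\omega_{iv}$ therefore give
$\omega_{uv}$ and $-\omega_{uv}$. So the differential of $[\ell]$ is an
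alternating sum: it is $\pm[\ell-1]$ for odd $\ell\geq 3$, and zero otherwise.
Only $[1]$ survives, and the homology of the associated graded complex is
spanned by the cores. A core has at most $2g-2$ vertices, whereas
$r\geq 2g+1$ since $n\geq 3$. The complex is therefore exact at $r$ vertices,
and so is its dual.
\end{proof}

\begin{prop}\label{existence}
\textup{(a)} There is a Maurer--Cartan element $c\in\g(R)$ such that
$c(\int_2\omega_{12})=1$, and any two such elements are gauge equivalent.

\textup{(b)} If $4\nmid n$, or in the equivariant case, there is a fundamental
chain.
\end{prop}

\begin{proof}
(a) The cohomology of $R(2)/D(2)=R(2)/\kk$ is spanned by $\omega_{12}$. So
there is a cocycle $c_2\in\g_2(R)$ with the required value, unique up to a
coboundary. Suppose that $c_2,\dots,c_{r-1}$ satisfy the Maurer--Cartan
equation in arities less than $r$. By the Jacobi identity,
$\frac12\sum_{s+t=r+1}[c_s,c_t]$ is a cocycle of degree two in $\g_r(R)$. By
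Lemma~\ref{vanishing}, it equals $-\partial c_r$ for some $c_r$. This proves
existence.

If two solutions agree in arities less than $r$, their difference in arity $r$
is a cocycle of degree one. It is a coboundary, by Lemma~\ref{vanishing} if
$r\geq 3$, so a gauge transformation of arity $r$ removes it. The product of
these transformations converges.

(b) The restriction $\g(R)\to\g(\Gra)$ is surjective in each arity, because
the projection of graded algebras $R\to\Gra$ which kills the $V_j$, $j>0$,
preserves decomposable elements. Take $c$ as in (a), and suppose that
\[
c|_{\Gra}=\e+z+(\text{terms of arity}>r),\qquad z\in\g_r(\Gra),\quad r\geq 3.
\]
The Maurer--Cartan equation in arity $r+1$ gives $[\e,z]=0$. By
Lemma~\ref{graphs}, we have $z=[\e,y]$. Lift $y$ to $\g_{r-1}(R)$. The
restriction of $e^y\cdot c$ is $\e+z+[y,\e]=\e$, up to terms of arity greater
than $r$. We repeat this for $r=3,4,\dots$, and the product of the gauge
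transformations again converges.
\end{proof}

\section{The cohomology of the twisted cooperads}\label{cohomology}

The computations of this section all come from one homotopy, an algebraic
analogue of Cauchy's integral formula.

\begin{lemm}\label{cauchy}
Let $T$ be $T^\e\Gra$ or $T^\e\Pois$, and let $\mathcal B(A)$ be the span of
the basic forests on $A$. The product
$T(\varnothing)\otimes\mathcal B(A)\to T(A)$ is a homotopy equivalence of
dg-modules over $T(\varnothing)$.
\end{lemm}

\begin{proof}
Define a $T(A)$-linear operator of degree $-1$ on $T(A+a)$ by
\[
h(\xi)=\tint_i\omega_{ai}\cdot\xi|_{a=i}.
\]
It makes $a$ an internal vertex $i$ and joins a new external vertex $a$ to it.
For a graph $\xi$, we compute $\delta h(\xi)$ by \eqref{rules}.
\begin{itemize}
\item The contraction of the new edge gives $\xi$.
\item The deletion of $i$ occurs when $a$ is isolated in $\xi$, and gives
$-\xi$.
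\item The contraction of an edge between $i$ and $b\in A$ occurs when
$\xi=\omega_{ba}y$, with no further edge between $a$ and $b$. It gives
$(-1)^{n-1}\omega_{ab}\,y|_{a=b}=-\omega_{ba}\,y|_{a=b}$.
\item The other terms add up to $-h\delta(\xi)$, since $\int_i\omega_{ai}$ is
odd.
\end{itemize}
It follows that the chain map $\id-\delta h-h\delta$ takes values in the
subcomplex
\[
T(A)\oplus\bigoplus_{b\in A}\omega_{ba}\,T(A)\subset T(A+a),
\]
and is the identity on it. The sum is direct, by (P1) in the case of $\Pois$.
This subcomplex is thus a $T(A)$-linear deformation retract. We conclude by
induction on $|A|$.
\end{proof}

\begin{lemm}\label{poisson}
The inclusion $\Pois\to T^\e\Pois$ is a quasi-isomorphism, and the induced
morphism $\Pois\to\Tb^\e\Pois$ is an isomorphism.
\end{lemm}

\begin{proof}
By (P2), $T^\e\Pois(\varnothing)$ is the free graded commutative algebra on
the span of the trees. This span is dual to the free Lie superalgebra on one
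odd generator $\alpha$, which has the basis $\alpha$, $[\alpha,\alpha]$. The
generators are therefore $u=\int_i1$ and $w=\int_i\int_j\omega_{ij}$. One
contraction and two deletions give $\delta w=\pm u$. So the cohomology of this
algebra is $\kk$, and the first claim follows from Lemma~\ref{cauchy}.

For the second claim, order $A+I$ with $A$ first. A basic forest on $A+I$ is
the product of a basic forest on $A$ and of trees with at most one vertex in
$A$. Hence the ideal of \S\ref{reduced} is the whole part with
$I\neq\varnothing$.
\end{proof}

\begin{prop}\label{zigzag}
Let $c$ be a fundamental chain. The morphisms
\[
R\longrightarrow\Tb^cR\longleftarrow\Tb^\e\Gra\longrightarrow
\Tb^\e\Pois=\Pois
\]
are quasi-isomorphisms which preserve the classes of the $\omega_{ab}$. In
each arity, the first three objects are cell algebras and the middle morphism
is a cell extension.
\end{prop}

\begin{proof}
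We first describe the algebras. Given a monomial of $R(A+I)$, join two
internal vertices when they both lie in the set $B$ of some factor from
$V_j(B)$. Splitting into connected components shows that $TR(A)$ is a free
graded commutative algebra. Its generators are the $V_j(B)$ with $B\subset A$,
and the span of the $\int_Ix$, where $I$ is non-empty and connected and every
factor of the monomial $x$ meets $I$. Let $Z_{A'}$ be the span of the
generators which involve exactly the external vertices $A'\subset A$.

Give a monomial the \emph{type} $(|I|;\dots,m_1,m_0)$, where $m_j$ is the
number of its factors from $V_j$. Types are additive, they are well ordered
lexicographically, and $d+\rho(c)$ lowers them. Hence, for $T=T^cR$, and in
the same way for $T=T^\e\Gra$, we have the following cell structures.
\begin{itemize}
\item The algebra $T(A)$ is a cell extension of
$T(\varnothing)=\Sym(Z_\varnothing)$.
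\item The algebra $T'(A)=T(A)\otimes_{T(\varnothing)}\kk$ is a cell extension
of $U=\bigotimes_{a\in A}T'(\{a\})$.
\item The algebra $\Tb(A)=T'(A)\otimes_U\kk$ is a cell algebra, generated by
the $Z_{A'}$ with $|A'|\geq 2$.
\end{itemize}
The generators of $\Tb^\e\Gra(A)$ are those generators of $\Tb^cR(A)$ which
involve only $V_0$. This proves the last assertion.

We claim that, in both cases, the basic forests form a basis of $H^*(T'(A))$.
For $\Gra$, this follows from Lemma~\ref{cauchy} by base change. For $R$,
filter $T(A)$ by the number of internal vertices. This increasing filtration
is bounded below and exhaustive, and the first page of its spectral sequence
is $T^\e\Pois(A)$, with the differential $\delta$. By Lemma~\ref{poisson},
$R(A)\to T(A)$ is a quasi-isomorphism. In particular, so is
$T(\varnothing)\to\kk$, and hence so is $T(A)\to T'(A)$ by base change. This
proves the claim.

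The case $|A|=1$ of the claim shows that $U\to\kk$ is a quasi-isomorphism. By
base change, so is $T'(A)\to\Tb(A)$. The basic forests thus form a basis of
the cohomology of all four objects, and the three morphisms preserve them.
\end{proof}

\section{The proofs of the main theorems}\label{proofs}

It remains to return to non-negatively graded objects, which we do with the
truncation functor $\tau$ of \S\ref{truncation}.

\begin{proof}[Proof of Theorem A$'$]
Take $R\to K$ as in \S\ref{setup}, and a fundamental chain $c$ as in
Proposition~\ref{existence}. By Proposition~\ref{zigzag} and
Lemma~\ref{grading}, we have quasi-isomorphisms of Hopf $\Lambda$-cooperads
\[
K\longleftarrow\tau R\longrightarrow\tau\Tb^cR\longleftarrow
\tau\Tb^\e\Gra\longrightarrow\Pois.
\]
They preserve the classes of the $\omega_{ab}$, so they realize the given
isomorphism. The third arrow is an acyclic cofibration in each arity, because
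$\tau$ is a left Quillen functor. Let $Y$ be the pushout of the last two
arrows, which is computed arity by arity. Then $\Pois\to Y$ is a
quasi-isomorphism, and hence so is $\tau\Tb^cR\to Y$. We obtain the required
zigzag
\[
K\xleftarrow{\ \sim\ }\tau R\xrightarrow{\ \sim\ }Y
\xleftarrow{\ \sim\ }\Pois.
\]
In the equivariant case, $c$ is invariant, so $J$ acts on all these objects
and commutes with all these morphisms.
\end{proof}

\begin{proof}[Proof of Theorem A]
This deduction is the same as in \cite{FW}. It uses the following foundations
from \cite[\S II.8.4, \S II.10.1, \S II.11.4, \S II.12.1, \S II.14.1]{Fr}.
\begin{itemize}
\item The $\Lambda$-operads in simplicial sets which are a point in arity one
form a cofibrantly generated model category, and so do the Hopf
$\Lambda$-cooperads. The weak equivalences are defined arity by arity.
\item The Sullivan realization $G_\bullet$ is part of a contravariant Quillen
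adjunction $(G_\bullet,\Omega^*_\sharp)$ between these categories. If $Q$ is
cofibrant and has rational homology of finite type, then the comparison maps
$\Omega^*_\sharp(Q)(r)\to\Omega^*(Q(r))$ to Sullivan's forms are
quasi-isomorphisms.
\item The Chevalley--Eilenberg complex $C=C^*_{CE}(\mathfrak p_n)$ is a
cofibrant resolution of $\Pois$, and $G_\bullet(C)=\MC(\mathfrak p_n)$.
\end{itemize}
Let $Q\to P$ be a functorial cofibrant resolution. Then $K=\Omega^*_\sharp(Q)$
is fibrant, has cohomology $\Pois$, and inherits any reflection of $P$. Since
$C$ is cofibrant, the equivalence of Theorem~A$'$ is represented by a
quasi-isomorphism $C\to K$. Consider its adjoint $Q\to G_\bullet(C)$. Each
$C(r)$ is a simply connected Sullivan algebra of finite type, so
$C(r)\to\Omega^*(G_\bullet C(r))$ is a quasi-isomorphism \cite{BG}. The adjoint
therefore induces the given isomorphism in rational cohomology. For
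$\QQ$-good spaces, this means that it is a rational equivalence.
\end{proof}

The same constructions give the uniqueness of the equivalence, which is not
needed for the two theorems.

\begin{prop}\label{unique}
If $n\not\equiv 3\pmod 4$, then an automorphism of $\Pois$ in the homotopy
category of Hopf $\Lambda$-cooperads which acts trivially on cohomology is the
identity. In the homotopy category of Hopf $\Lambda$-cooperads with an
involution, this holds for all $n\geq 3$.
\end{prop}

\begin{proof}
We use the model structure just recalled, or the associated projective model
structure on objects with an involution. The automorphism is represented by
quasi-isomorphisms
$\Pois\xleftarrow{p}X\xrightarrow{q}K\xleftarrow{j}\Pois$. We must show that
$q$ and $q'=jp$ agree in the homotopy category.

Choose a propagator $\omega$ in $X$. Then $q\omega-q'\omega=d\eta_0$, where
$\eta_0$ has the symmetries of $\omega$. Freely adjoin to $X$ an element
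$\eta$ of arity two with these symmetries, together with its differential.
This does not change the cohomology. Set $p\eta=0$ and $q\eta=-\eta_0$, and
replace $\omega$ by $\omega+d\eta$. Now $q\omega=q'\omega$, so $q$ and $q'$
lift to morphisms of cellular resolutions $R_X\to R_K$ which are the identity
on $\Gra$.

Take $c\in\g(R_K)$ as in Proposition~\ref{existence}(a). By that statement,
$q^*c$ is gauge equivalent to $p^*\e$, so $c|_{\Gra}$ is gauge equivalent to
$\e$. After lifting this equivalence, we may assume that $c$ is a fundamental
chain. Then $c_1=q^*c$ and $c_2=q'^*c$ are fundamental chains, and
$c_2=e^y\cdot c_1$ for some $y$.

We can arrange that $y|_{\Gra}=0$. Indeed, $y|_{\Gra}$ fixes $\e$, so its term
$z$ of lowest arity satisfies $[\e,z]=0$. This arity is at least three for
degree reasons, and Lemma~\ref{graphs} gives $z=[\e,w]$. Lift $w$ to
$\g(R_X)$. The exponential of $\partial w+[c_1,w]$ fixes $c_1$. Multiplying
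$e^y$ on the right by its inverse removes $z$, and we iterate.

The morphisms $\Tb q$ and $\Tb q'\circ e^{\rho(y)}$ from $\Tb^{c_1}R_X$ to
$\Tb^cR_K$ now agree on $\Tb^\e\Gra$. By Proposition~\ref{zigzag}, their
truncations agree in the homotopy category. On $R_X$, they restrict to the
lifts of $q$ and $q'$, and the conclusion follows.
\end{proof}

\appendix
\section{Cellular resolutions and truncation}

We prove here the two general lemmas used above. Neither involves the
cohomology of the little discs.

\begin{lemm}\label{resolution}
Every morphism of reduced Hopf cooperads $\Gra\to K$ has a factorization
$\Gra\subset R\to K$, natural in this morphism, such that $R$ is cellular and
$R\to K$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
By a \emph{plain} cooperad we mean a cooperad of complexes which has no arity
zero and is $\kk$ in arity one. The forgetful functor from reduced Hopf
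cooperads to plain cooperads has a left adjoint
\[
FC(A)=\Sym\Bigl(\bigoplus_{B\subset A,\ |B|\geq 2}C(B)\Bigr),
\]
whose cocompositions are given on generators by those of $C$ and by the rule
of \S\ref{hopf}. In both categories, pushouts and sequential colimits are
computed arity by arity.

Plain cooperads have mapping cylinders. Give $t$ and $dt$ weight one, and let
$\Omega_r\subset\kk[t,dt]$ be the span of the forms of weight less than $r$.
These finite-dimensional complexes have cohomology $\kk$, and they form an
operad under multiplication. For $r\geq 2$, evaluation at $0$ and $1$ maps
$\Omega_r$ onto $\kk^2$. So the complexes $X(r)\otimes\Omega_r^\vee$ form a
cylinder on any plain cooperad $X$. Given $X\to K$, we glue $K$ to one end.
This gives a natural factorization into an injection $X\to C$ and a
quasi-isomorphism $C\to K$.

When $X\to K$ is a morphism of reduced Hopf cooperads, let
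$X'=X\otimes_{FX}FC$. We obtain a factorization $X\to C\to X'\to K$ of plain
cooperads, in which $X\to X'$ and $X'\to K$ are Hopf morphisms. Choose
splittings of graded symmetric collections $d^{-1}(X)=X\oplus V'$ and
$C=d^{-1}(X)\oplus V''$. Then $X'(A)$ is freely generated over $X(A)$ by the
$V'(B)$ and $V''(B)$, with $dV'\subset X$ and $dV''\subset X\oplus V'$.

Iterate this construction, starting from $X=\Gra$, and let $R$ be the colimit.
It is cellular. As a collection of complexes, it is also the colimit of the
cylinders $C$, each of which maps quasi-isomorphically to $K$. Hence $R\to K$
is a quasi-isomorphism.
\end{proof}

\begin{constr}[The truncation]\label{truncation}
For an algebra $X$, let $\tau X$ be the quotient by the dg-ideal generated by
the elements of negative degree. The functor $\tau$ is left adjoint to the
inclusion of the non-negatively graded algebras. It therefore preserves tensor
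products, which are coproducts, and takes reduced Hopf cooperads to Hopf
$\Lambda$-cooperads. It is a left Quillen functor, because in both categories
of algebras the fibrations are the surjections and the weak equivalences are
the quasi-isomorphisms \cite{BG,Hi}. (Compare \cite[\S 1.1]{Id} for this
change of gradings.)
\end{constr}

\begin{lemm}\label{grading}
If $X$ is a cell algebra with $H^{<0}(X)=0$ and $H^0(X)=\kk$, then
$X\to\tau X$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
Let $E$ be a complement of $dX^0$ in $X^1$. The subalgebra
$\kk\oplus E\oplus X^{\geq 2}$ has the same cohomology as $X$. A Sullivan model
of it gives a quasi-isomorphism $M\to X$, where $M$ is a non-negatively graded
cell algebra. A left Quillen functor preserves weak equivalences between
cofibrant objects. So the composite $M=\tau M\to\tau X$ is a
quasi-isomorphism, and hence so is $X\to\tau X$.
\end{proof}

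\end{document}
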